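\documentclass[aps,prb,reprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\def\hc{\mathrm{h.c.}}

\begin{document}

\title{A single volume-law eigenstate in a many-body localized chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many-body localization (MBL) is weakly violated when highly entangled
eigenstates are embedded in an otherwise localized spectrum. Known examples
either have nonlocal Hamiltonians and logarithmic entanglement, or contain
whole families of exceptional states. Here, we construct a disordered chain
with bounded three-site interactions in which exactly one eigenstate escapes
localization. This state lies in the middle of a nondegenerate spectrum and
obeys a volume law, which can be made to hold for all balanced bipartitions
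at once. We prove that the largest entanglement entropy among all the other
eigenstates obeys an area law on average over the disorder, and that the
adjacent gap ratios follow Poisson statistics. The hopping and the disorder
strength are independent of system size, while a few weak couplings are tuned
to the disorder realization.
\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system is usually expected to equilibrate on its own. The
eigenstate thermalization hypothesis traces this behavior to individual
eigenstates \cite{ETH}, whose entanglement then grows with the volume of a
subsystem. Many-body localization (MBL) is a prominent exception, in which
disorder produces area-law eigenstates and Poisson level statistics
\cite{Abanin}. It is natural to ask how few eigenstates can evade MBL, and how
strongly they can do so.

Srivatsa, Moessner, and Nielsen used an emergent SU(2) symmetry to embed a
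critical state in an MBL spectrum \cite{Srivatsa2020}. Iversen, Srivatsa, and
Nielsen then found that the symmetry is not needed \cite{Iversen}. Their
special state has logarithmic entanglement, their Hamiltonian is long-ranged
with unbounded couplings, and the evidence for both the logarithm and the
localization is numerical. A local model was obtained by combining the rainbow
state \cite{Langlett} with mirror-correlated disorder \cite{Srivatsa2023}.
That state obeys a volume law, but it was found numerically to be accompanied
by exponentially many other highly entangled eigenstates. Models with several
exact states have also been studied \cite{towers}. More recently, Tu, Li, and
Das Sarma established such ``inverted scars'' rigorously in a chain with a
hierarchy of mirror resonances and sufficiently weak links \cite{Tu}. There
too, the exceptional states form a whole family.

This leaves the question of whether locality forces a volume-law eigenstate to
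have delocalized companions. We show that it does not. We construct a local
chain with one volume-law eigenstate and control every other eigenstate
analytically. No assumption on level spacings is needed, in contrast to the
proofs of MBL for generic chains in \cite{Imbrie}.

Several ingredients are known. Opposite random fields produce a degenerate
band, as in \cite{Langlett,Srivatsa2023}. A constrained domain wall explores a
tree in Fock space, as in \cite{Jobst}. Fragmentation \cite{fragmentation} and
a linear potential \cite{Stark} assist localization. Weak links generate
effective interactions as in perturbative gadgets \cite{Kempe}, and a rank-one
interaction splits a collective state off a band as in the Cooper problem
\cite{Cooper}. A rank-one interaction alone would also hybridize the rest of
the band. Our main step is to prevent this by supplying a product state that
takes the place of the collective one.

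The rest of the paper proceeds as follows. Section~\ref{sec:state} defines the
special state. Section~\ref{sec:ham} introduces the Hamiltonian, states the
result, and classifies the unperturbed degeneracies. In
Sec.~\ref{sec:properties}, we prove the volume law and embed the state in the
spectrum. In Sec.~\ref{sec:mbl}, we derive the area law and the level
statistics. Section~\ref{sec:mid} fixes the energy of the special state, and
Sec.~\ref{sec:conclusion} concludes.

\section{Special state}\label{sec:state}

Consider a chain of sites $1,\ldots,N$ and any $k$-regular graph $G$ on these
sites. The graph determines only how the disorder is correlated, and it does
not describe interactions. A \emph{color} $c\in\{\pm1\}^k$ at a site consists
of one bit $c_f$ for each edge $f$ at that site, so there are $d=2^k$ colors.
Each site has the $2d+2$ basis states
\begin{equation}
\ket{A,c},\qquad \ket{B,c},\qquad \ket{O_1},\qquad \ket{O_2},
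\end{equation}
whose \emph{types} are $A$, $B$, $O_1$, and $O_2$. We add two colorless end
spins. Site $N+1$ has the states $\ket B$, $\ket{O_1}$, $\ket{O_2}$. Site $0$
has these three states and two states $\ket{A_1}$, $\ket{A_2}$ of type $A$.

We draw independent random numbers $a_i(c)$ uniformly from $[-W,W]$ and $h_f$
uniformly from $[-W/k,W/k]$, and define
\begin{subequations}
\begin{align}
e_i(c)&=\sum_{f:\ i\text{ is the left end of }f}h_fc_f,\\
b_i(c)&=e_i(c)-\sum_{f:\ i\text{ is the right end of }f}h_fc_f.
\end{align}
\end{subequations}
For a coloring $x=(x_1,\ldots,x_N)$, let $\sigma_f$ and $\sigma_f'$ be the
bits at the left and right ends of $f$. Then
\begin{subequations}\label{eq:sums}
\begin{align}
\sum_ib_i(x_i)&=\sum_fh_f(\sigma_f-\sigma'_f),\label{eq:bsum}\\
e(x)\equiv\sum_ie_i(x_i)&=\sum_fh_f\sigma_f .
\end{align}
\end{subequations}
Let $\mathcal M$ be the set of $2^{kN/2}$ colorings with $\sigma_f=\sigma'_f$
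for all $f$. On $\mathcal M$ the first sum vanishes, and the values $e(x)$ are
almost surely distinct.

We fix any $W>0$ and a constant $F$ such that
\begin{equation}\label{eq:F}
F\ge100w,\quad w=2W+d,\quad \beta\equiv\frac{4w}{F-w}\le\frac4{99}.
\end{equation}
For $p=N,\ldots,0$, define two continued fractions by
\begin{subequations}\label{eq:fractions}
\begin{align}
\frac1{m(x_1\cdots x_p)}={}&F+\sum_{i\le p}[F+a_i(x_i)]\nonumber\\
&-\sum_cm(x_1\cdots x_pc),\\
\frac1{\tilde m_p(x)}={}&F+\sum_{i\le p}[F+a_i(x_i)-b_i(x_i)]\nonumber\\
&-\tilde m_{p+1}(x),
\end{align}
\end{subequations}
where the last terms are absent for $p=N$. Writing
$\ket x=\ket B\ket{B,x_1}\cdots\ket{B,x_N}\ket B$, the special state is
\begin{subequations}\label{eq:psi}
\begin{align}
\ket\psi&=\frac1{\|u\|}\sum_{x\in\mathcal M}u(x)\ket x,\\
u(x)&=\prod_{p=0}^Nm(x_1\cdots x_p)\,\tilde m_p(x),
\end{align}
\end{subequations}
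with $\|u\|^2=\sum_{x\in\mathcal M}u(x)^2$. If $u$ were constant, $\ket\psi$
would be a product of Bell pairs on the edges of $G$.

\section{Hamiltonian}\label{sec:ham}

\subsection{Definition and main result}

Let $P_i^T$ project site $i$ onto type $T$. We call the bond $(i,i+1)$
\emph{pinned} if site $i$ is not of type $A$ and the two sites have different
types. Let $J_i$ be the diagonal operator on this bond that vanishes on
unpinned pairs of basis states and equals $J+v_i(s,s')$ on a pinned pair
$(s,s')$. The $v_i(s,s')$ are further independent random numbers, uniform in
$[-W,W]$. With $\alpha\in\{1,2\}$, the unperturbed Hamiltonian is
\begin{align}\label{eq:H0}
H_0={}&\sum_{i=1}^N\sum_c[F+a_i(c)]\ket{A,c}\bra{A,c}_i\nonumber\\
&+\sum_{i=1}^N\sum_cb_i(c)\ket{B,c}\bra{B,c}_i+\sum_{i=0}^NJ_i\nonumber\\
&-\sum_{i=1}^N\sum_{T\ne A}P^A_{i-1}(\Gamma_i^T+\hc)P^T_{i+1}\nonumber\\
&+\sum_\alpha(F+z_\alpha)\ket{A_\alpha}\bra{A_\alpha}_0\nonumber\\
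&+\sum_\alpha y_\alpha(P^{O_\alpha}_{N+1}-P^{O_\alpha}_0),
\end{align}
where
\begin{subequations}
\begin{align}
\Gamma_i^B&=\sum_c\ket{A,c}\bra{B,c}_i,\\
\Gamma_i^{O_1}&=\sum_c\ket{A,c}\bra{O_1}_i,\\
\Gamma_i^{O_2}&=\sum_c\exp[\mathrm i\theta e_i(c)]\ket{A,c}\bra{O_2}_i .
\end{align}
\end{subequations}
The full Hamiltonian is
\begin{equation}\label{eq:H}
H=H_1+t^3\Lambda+t^5D,
\end{equation}
with
\begin{subequations}\label{eq:weak}
\begin{align}
H_1={}&H_0+\sum_\alpha\mu_\alpha P_0^{O_\alpha}
-t\sum_\alpha\Big(g_\alpha\ket{A_\alpha}\bra{O_\alpha}_0P_1^{O_\alpha}
\nonumber\\
&\qquad+P_N^A\ket B\bra{O_\alpha}_{N+1}+\hc\Big),\\
\Lambda={}&\sum_\alpha\big(\ket B\bra{A_\alpha}_0+\hc\big)P_1^B,\\
D={}&\sum_{i,c}e_i(c)\ket{B,c}\bra{B,c}_i
+\sum_\alpha\kappa_\alpha P_0^{O_\alpha}.
\end{align}
\end{subequations}
Every term acts on at most three consecutive sites. Grouping sites in pairs
gives a nearest-neighbor chain.

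For a set $X$ of sites, let $|\partial X|$ be the number of edges of $G$ that
leave $X$. Let $S_L$ be the von Neumann entropy of the sites $0,\ldots,L$.
Throughout, $\mathbb E$ is the disorder average, and $C$ denotes constants
that depend only on $k$, $W$, and $F$.

\begin{theorem}
Fix $k$, $W$, and $F$ as in Eq.~\eqref{eq:F}. For every $N$ and $G$, every
$0<\eta\le d^{-N}$, and almost every disorder realization, the real parameters
$J,\theta,t,y_\alpha,z_\alpha,g_\alpha,\kappa_\alpha,\mu_\alpha$ can be chosen
so that all local terms of $H$ have norm at most $C$ and the following holds.

(i) The spectrum of $H$ is nondegenerate. One eigenstate $\ket\Psi$ is within
distance $\eta$ of $\ket\psi$. For every set $X$, its von Neumann entropy and
all its R\'enyi entropies are at least
\begin{equation}\label{eq:volume}
(|\partial X|-2)\ln2-2\beta(N+1).
\end{equation}

(ii) For every $L$, the other eigenstates $\ket\Phi$ obey
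\begin{equation}\label{eq:area}
\mathbb E\Big[\max_{\Phi\ne\Psi}S_L(\Phi)\Big]\le C .
\end{equation}

(iii) The distribution of adjacent gap ratios, averaged over the spectrum and
the disorder, converges weakly to the Poisson form $2/(1+r)^2$ as
$N\to\infty$.

(iv) The energy of $\ket\Psi$ is within $\eta$ of the infinite-temperature
value $\Tr H/\Tr\openone$.
\end{theorem}

The simplest example has $k=1$, with site $i$ joined to site $i+N/2$. There
are then six states per site, and the half-chain entropy of $\ket\Psi$ is at
least $N/4-2$. For a suitable fixed $k$ and all large even $N$, there are also
$k$-regular graphs with $|\partial X|\ge|X|$ for all vertex sets with
$|X|\le N/2$ \cite{Bollobas}. With these graphs, Eq.~\eqref{eq:volume} is a
volume law for every balanced bipartition, contiguous or not. Increasing $F$
extends it to subsystems containing any prescribed fraction of the sites.
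Since the spectrum is nondegenerate, $H$ has no non-Abelian symmetry.

The parameters are chosen in the following order: first $\theta$, $g_\alpha$,
and $\kappa_\alpha$, then $J$, $y_\alpha$, and $z_\alpha$, and finally $t$,
which determines $\mu_\alpha$.

\subsection{Sectors and degeneracies}\label{sec:sectors}

The hopping in $H_0$ changes the types of three sites as
$ATT\leftrightarrow AAT$. None of the bonds involved is pinned. Pinned bonds
and the states next to them are therefore conserved, and the same is true for
the terms in Eq.~\eqref{eq:weak}.

The pinned bonds cut the chain into \emph{segments} of the form
$A\cdots AT\cdots T$ with $T\ne A$. Under $H_0$, segments are independent and
their first and last sites are frozen. A segment that begins with $T$ is
static. In a segment that begins with $A$, the domain wall moves over the
interior sites, which we call \emph{active}. If $T=B$, the colors are
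conserved and the segment Hamiltonian is tridiagonal. If $T=O_\alpha$, the
wall writes and erases colors, and the configurations form a tree with
branching number $d$. The phase $\theta$ can be removed from such a tree by
single-site unitaries, so it affects neither energies nor entanglement in
$H_0$.

A \emph{sector} of $H_0$ is specified by the segments, the states of their
first and last sites, and the colors inside all segments with $T=B$. We call
the interior sites of static $B$ segments \emph{idle}. An edge $f$ is
\emph{free} if both its ends are idle and $\sigma_f=\sigma_f'$. Flipping both
bits of a free edge leaves the sector Hamiltonian unchanged. An eigenstate
with $M$ free edges thus belongs to a degenerate \emph{multiplet} of $2^M$
states.

The states $\ket x$ with $x\in\mathcal M$ form one multiplet, at energy zero.
The two product states $\ket{\Omega_\alpha}=\ket{O_\alpha}^{\otimes(N+2)}$ are
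also eigenstates at energy zero. We denote the span of all these states by
$\mathcal R$.

\begin{lemma}\label{lem:deg}
Almost surely, and for $(J,y_1,y_2,z_1,z_2)$ outside a finite union of
hyperplanes, $\mathcal R$ is the kernel of $H_0$ and every other eigenspace is
a single multiplet.
\end{lemma}

\begin{proof}
The five parameters shift each sector by a constant, so the difference of two
levels is an affine function of them. We show that this function almost surely
does not vanish identically, except in the stated cases.

Let $\lambda_n$ be the eigenvalues of one sector and let $\delta$ be
independent of the $a_i(c)$. The product
\begin{equation}\label{eq:disc}
\prod_{n\ne n'}(\lambda_n-\lambda_{n'}-\delta)
\end{equation}
is a polynomial in the $a_i(c)$. Different configurations in the sector have
different sets of colored $A$ sites, so their diagonal energies contain
different linear forms in the $a_i(c)$. For large generic $a_i(c)$, all level
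differences therefore exceed $|\delta|$. The polynomial is thus not
identically zero, and it is almost surely nonzero. Taking $\delta=0$ shows
that each sector is nondegenerate. For two different sectors there are four
cases.

(a) The pinned bonds or the states next to them differ. Then some $v_i(s,s')$
shifts one spectrum and not the other, and a coincidence has probability zero.

(b) These data agree, but the end spins differ. By Eq.~\eqref{eq:H0}, the two
sectors depend differently on $(y_\alpha,z_\alpha)$ unless both pairs of end
states are among $(O_1,O_1)$, $(O_2,O_2)$, and $(B,B)$. In that event the
leftmost segments are static and of different types. Since the states next to
pinned bonds agree, there can be no pinned bond. Each sector is then a single
state $\ket{\Omega_\alpha}$ or $\ket x$. By Eq.~\eqref{eq:bsum}, the energy of
$\ket x$ is almost surely nonzero unless $x\in\mathcal M$.

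(c) The end spins also agree, but an active site $i$ of a $B$ segment has
color $c$ in the first sector and another color in the second. An eigenvector
of a tridiagonal matrix with nonzero hopping has a nonzero last component,
and in that configuration site $i$ is of type $A$. Every level of the first
sector therefore increases strictly with $a_i(c)$, while the second sector
does not depend on $a_i(c)$. A coincidence again has probability zero.

(d) Only idle colors differ. The two Hamiltonians then differ by a constant
$\delta$ that is linear in the $h_f$. By Eq.~\eqref{eq:disc}, a coincidence
almost surely requires $\delta=0$. This has probability zero unless the
coefficient of each $h_f$ vanishes, which means that only free edges have been
flipped.
\end{proof}

\section{Properties of the special state}\label{sec:properties}

In this section, we prove part (i) of the theorem. We also show that all other
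eigenstates of $H$ are exponentially close to sector eigenstates of $H_0$.

\subsection{R\'enyi entropy}

Downward induction in $p$ shows that both fractions in
Eq.~\eqref{eq:fractions} lie in $(0,1]$, and that both right-hand sides lie
between $(p+1)(F-w)$ and $(p+1)(F+w)$. Hence
\begin{equation}
\frac{\max u}{\min u}\le\Big(\frac{F+w}{F-w}\Big)^{2(N+1)}
\le\mathrm e^{\beta(N+1)},
\end{equation}
and for $x\in\mathcal M$,
\begin{equation}\label{eq:flat}
0<\langle x|\psi\rangle\le\mathrm e^{\beta(N+1)}2^{-kN/4}.
\end{equation}

View the amplitudes of $\ket\psi$ as a matrix between $X$ and its complement.
Its entries are nonnegative. By Eq.~\eqref{eq:flat}, they are at most
$\mathrm e^{\beta(N+1)}$ times those of the product of Bell pairs, whose
matrix has operator norm $2^{-|\partial X|/2}$. The operator norm is monotone
in nonnegative entries, so the largest Schmidt coefficient of $\ket\psi$ is at
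most $\mathrm e^{\beta(N+1)}2^{-|\partial X|/2}$. Changing the state by
$\eta\le d^{-N}$ at most doubles this bound. Every R\'enyi entropy, including
the von Neumann entropy, is at least $-2\ln$ of the largest Schmidt
coefficient. Equation~\eqref{eq:volume} therefore holds for every state within
$\eta$ of $\ket\psi$.

\subsection{Effective Hamiltonian}\label{sec:effective}

We now fix $N$, the disorder, and parameters for which Lemma~\ref{lem:deg}
holds, and let $t\to0$.

The Hamiltonian $H_1$ conserves whether site $0$ is in $\{A_1,O_1\}$, in
$\{A_2,O_2\}$, or in $B$. We refer to this as the \emph{label} $1$, $2$, or
$B$. Within label $\alpha$, zero is a simple eigenvalue of $H_0$ with
eigenvector $\ket{\Omega_\alpha}$, and its derivative with respect to
$\mu_\alpha$ is one. The implicit function theorem gives $\mu_\alpha(t)\to0$
such that this eigenvalue of $H_1$ remains exactly zero. We make this choice
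and call the eigenvector $\ket{\Omega_\alpha(t)}$.

Static $B$ segments remain static under $H_1$, and their colors enter only
through the same additive constants as before. All multiplets therefore remain
exactly degenerate, and the states $\ket x$ with $x\in\mathcal M$ remain at
energy zero. For small $t$, the eigenspaces of $H_1$ thus converge to those of
$H_0$ and are separated by gaps bounded below independently of $t$.

Let $\Pi_t$ project onto one such eigenspace, and put
$\mathcal V=t^3\Lambda+t^5D$. An eigenvector $\Phi$ of $H$ arising from this
space, with energy shift $\lambda$, obeys $\|(1-\Pi_t)\Phi\|=O(t^3)$.
Projecting its eigenvalue equation gives
\begin{equation}\label{eq:pt}
(\Pi_t\mathcal V\Pi_t-\lambda)\Pi_t\Phi=-\Pi_t\mathcal V(1-\Pi_t)\Phi=O(t^6).
\end{equation}
The vectors $\Pi_t\Phi$ are asymptotically orthonormal. Suppose that
$t^{-5}\Pi_t\mathcal V\Pi_t$ tends to a nondegenerate matrix $K$ on the range
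of $\Pi_0$. By Eq.~\eqref{eq:pt}, the vectors $\Phi$ and the numbers
$\lambda/t^5$ then converge one-to-one to the eigenvectors (up to phases) and
eigenvalues of $K$.

In a multiplet outside $\mathcal R$, all states have the same label. Since
$\Lambda$ changes the label, $\Pi_t\Lambda\Pi_t=0$ and
\begin{equation}\label{eq:Kmult}
K=\text{const}+\sum_{f\text{ free}}h_f\sigma_f .
\end{equation}
This matrix is diagonal and almost surely nondegenerate. The corresponding
eigenstates of $H$ converge to sector eigenstates of $H_0$.

On $\mathcal R$ we need $\bra x\Lambda\ket{\Omega_\alpha(t)}$. The state
$\ket{\Omega_\alpha(t)}$ has no pinned bonds. Apart from
$\ket{\Omega_\alpha}$, its components have site $0$ in $\ket{A_\alpha}$. They
are a vector $\phi$ on the tree ending in $O_\alpha$, a vector $\phi'$ on the
other tree, and vectors $\chi_x$ on the tridiagonal sectors with colors $x$.
Denote the corresponding blocks of $H_0$ by $\mathsf T$, $\mathsf T'$, and
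$\mathsf Y_x$. All are invertible by Lemma~\ref{lem:deg}, so these components
are $O(t)$. The eigenvalue equation gives
\begin{subequations}
\begin{align}
\mathsf T\phi&=tg_\alpha\ket{\mathrm{root}}+o(t),\qquad
\mathsf T'\phi'=O(t^2),\\
\mathsf Y_x\chi_x&=t[\phi(x)+\phi'(x)]\ket{p=N},
\end{align}
\end{subequations}
where $p$ counts the $A$ sites among $1,\ldots,N$. Since $\Lambda$ maps the
configuration $p=0$ to $\ket x$,
\begin{subequations}
\begin{align}
\bra x\Lambda\ket{\Omega_\alpha(t)}&=t^2g_\alpha u_\alpha(x)+o(t^2),\\
u_\alpha(x)&=(\mathsf Y_x^{-1})_{0N}\,(\mathsf T^{-1})_{x,\mathrm{root}} .
\end{align}
\end{subequations}
Let $\hat e=\sum_{x\in\mathcal M}e(x)\ket x\bra x$ and
$\ket{u_\alpha}=\sum_{x\in\mathcal M}u_\alpha(x)\ket x$. On $\mathcal R$ we
obtain
\begin{equation}\label{eq:K}
K=\hat e+\sum_\alpha\Big[\kappa_\alpha\ket{\Omega_\alpha}\bra{\Omega_\alpha}
+g_\alpha\big(\ket{u_\alpha}\bra{\Omega_\alpha}+\hc\big)\Big].
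\end{equation}

At $y_\alpha=z_\alpha=0$, the matrices $\mathsf T$ and $\mathsf Y_x$ with
$x\in\mathcal M$ are strictly diagonally dominant, so $K$ is continuous there.
Solving for their inverses from the leaves inward gives the recursions
\eqref{eq:fractions}: each amplitude is that of its predecessor times $m$ or
$\tilde m$. Restoring the phase $\theta$, we find at this point
\begin{equation}\label{eq:u12}
\ket{u_1}=\|u\|\ket\psi,\qquad
\ket{u_2}=\|u\|\exp(\mathrm i\theta\hat e)\ket\psi .
\end{equation}

\subsection{Extracting a single state}\label{sec:extract}

We use $\ket{\Omega_1}$ to push $\ket\psi$ out of the band $\hat e$, and
$\ket{\Omega_2}$ to replace it. With $\bar e=\bra\psi\hat e\ket\psi$, choose
\begin{equation}
\kappa_1=\theta^{-5},\quad g_1=\frac{\theta^{-4}}{\|u\|},\quad
\kappa_2=\bar e,\quad g_2=\frac{\theta^{-1}}{\|u\|}.
\end{equation}
We insert Eq.~\eqref{eq:u12} into Eq.~\eqref{eq:K} and let $\theta\to0^+$.

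On the span of $\ket{\Omega_1}$ and $\ket\psi$, the block of $K$ is
\begin{equation}\label{eq:block}
\begin{pmatrix}\theta^{-5}&\theta^{-4}\\ \theta^{-4}&\bar e\end{pmatrix}.
\end{equation}
Its eigenvalues are asymptotic to $\theta^{-5}$ and $-\theta^{-3}$, and its
eigenvectors tend to $\ket{\Omega_1}$ and $\ket\psi$. With
$Q=\sum_{x\in\mathcal M}\ket x\bra x-\ket\psi\bra\psi$, the complementary
block is
\begin{multline}\label{eq:swap}
Q\hat eQ+\bar e\ket{\Omega_2}\bra{\Omega_2}
+\big(\mathrm iQ\hat e\ket\psi\bra{\Omega_2}+\hc\big)+O(\theta)\\
=U\hat eU^\dagger+O(\theta),
\end{multline}
where
\begin{equation}
U=Q-\mathrm i\ket{\Omega_2}\bra\psi .
\end{equation}
The map $U$ is an isometry from the band onto the complementary subspace. It
is the restriction of a Householder reflection \cite{Householder} that
exchanges $\ket\psi$ and $-\mathrm i\ket{\Omega_2}$.

The coupling between the two blocks is $O(\theta^{-1})$, which is small
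compared with $\theta^{-3}$. Two eigenvectors of $K$ therefore tend to
$\ket{\Omega_1}$ and $\ket\psi$. The other eigenvalues are $O(\theta^{-1})$,
so their eigenvectors have components $O(\theta^2)$ in the first block. These
components contribute only $O(\theta)$ to the eigenvalue equation in the
second block. By Eq.~\eqref{eq:swap}, the remaining eigenvalues tend to the
distinct numbers $e(x)$, and the eigenvectors tend to
\begin{equation}
U\ket x=\ket x-\langle\psi|x\rangle\big(\ket\psi+\mathrm i\ket{\Omega_2}\big).
\end{equation}
No energy denominators appear in this expression. Equations \eqref{eq:F} and
\eqref{eq:flat} give
\begin{equation}
\|U\ket x-\ket x\|=\sqrt2\,\langle x|\psi\rangle\le2\mathrm e^{-N/8}.
\end{equation}

We now take $\theta$ small, then $y_\alpha$ and $z_\alpha$ small and
admissible in Lemma~\ref{lem:deg}, and finally $t$ small. The spectrum of $H$
is then nondegenerate, and one eigenstate $\ket\Psi$ lies within $\eta$ of
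$\ket\psi$. This proves part (i). For every other eigenstate $\Phi$ there is a
sector eigenstate $\Phi_0$ of $H_0$ with
\begin{equation}\label{eq:close}
\|\Phi-\Phi_0\|\le3\mathrm e^{-N/8}.
\end{equation}

\section{Many-body localization}\label{sec:mbl}

We next establish the two diagnostics of MBL that were examined numerically in
\cite{Iversen}: the area law and Poisson level statistics.

\subsection{Entanglement entropy}

By Eq.~\eqref{eq:close} and the continuity of the entropy \cite{Fannes},
$|S_L(\Phi)-S_L(\Phi_0)|\le CN\mathrm e^{-N/8}+\ln2\le C$. It is therefore
enough to treat sector eigenstates. These are products over segments, and the
cut passes through at most one segment.

A static segment is unentangled. In a $B$ segment, all configurations with the
wall to the left of the cut have the same right part, and all others have the
same left part. Thus $S_L\le\ln2$. The remaining case is a tree, where the
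disorder is essential.

Consider a tree with active sites $s+1,\ldots,s'$. Its configurations are
words $x=x_{s+1}\cdots x_i$ ending at a site $i\in[s,s']$, with the empty word
as the root. Up to a constant, its Hamiltonian is $V-\Delta$, where
\begin{equation}\label{eq:tree}
V(x)=\sum_{l=s+1}^i[F+a_l(x_l)]
\end{equation}
and $\Delta$ is the adjacency matrix. Put $F_+=F+W$. Each letter raises $V$ by
between $\frac23F_+$ and $F_+$, and $\|\Delta\|\le2\sqrt d\le F_+$.

We first identify resonant sites. Let $\Sigma_{i,n}$ be the union of the
spectra of the trees \eqref{eq:tree} with active sites $i+1,\ldots,i+l$, for
$0\le l\le\min(3n,N-i)$. This set has at most $d^{3n+2}$ elements and is
independent of the fields at site $i$. Call site $i$ \emph{$n$-resonant} if
\begin{equation}\label{eq:resonant}
|a_i(c)+\lambda-a_i(c')-\lambda'|\le2d^{-7n}
\end{equation}
for some $c\ne c'$ and $\lambda,\lambda'\in\Sigma_{i,n}$. By a union bound,
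this has probability at most $2d^{6-n}/W$. Let $\nu_i\ge1$ be the smallest
integer such that $i$ is not $n$-resonant for any $n\ge\nu_i$, and set
$\nu_{N+1}=1$. Then $\Pr(\nu_i>n)\le Cd^{-n}$. A second union bound shows that
\begin{equation}\label{eq:xi}
\xi_L=\max_i\Big(\nu_i-\frac{|i-L|}4\Big)
\end{equation}
obeys $\Pr(\xi_L>n)\le Cd^{-n}$, and hence $\mathbb E\,\xi_L\le C$. These
random variables do not depend on the segment or the eigenstate.

\begin{lemma}\label{lem:loc}
Every normalized eigenvector $\phi$ of a tree has a center $p$ with the
following property. For every integer $\ell\ge0$, $\phi$ is within
$C\mathrm e^{-\ell}$ of a vector that is a single basis state outside the
window
\begin{equation}
I_\ell=(p-\ell,\;p+2\ell+2\nu_{p+1}].
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the eigenvalue, and let $Q_n$ project onto the words with
$|V-E|\ge nF_+$. From $(V-E)\phi=\Delta\phi$ we get
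$nF_+\|Q_n\phi\|\le\|Q_n\Delta Q_{n-1}\phi\|\le F_+\|Q_{n-1}\phi\|$. Thus
\begin{equation}\label{eq:decay}
\|Q_n\phi\|\le1/n!\,.
\end{equation}
This confines $\phi$ to an energy shell, which may still contain exponentially
many words. We now show that $\phi$ follows one branch.

Take a word $x$ ending at $i-1<s'$, and suppose that
\begin{equation}\label{eq:continue}
n\equiv\big\lfloor[E-V(x)]/F_+\big\rfloor\ge\nu_i .
\end{equation}
The branch $c$ consists of the words beginning with $xc$. Those ending beyond
$i+3n$ have $V-E\ge[\frac23(3n+2)-n-1]F_+\ge nF_+$. By Eq.~\eqref{eq:decay},
both $|\phi(x)|$ and the norm on these deep words are at most $1/n!$. The
restriction $\phi_c$ of $\phi$ to the rest of the branch therefore obeys
\begin{equation}
\|(\mathsf T-E_c)\phi_c\|\le(1+\sqrt d)/n!\,,
\end{equation}
where $E_c=E-V(x)-F-a_i(c)$ and $\mathsf T$ is one of the trees defining
$\Sigma_{i,n}$. Since site $i$ is not $n$-resonant, at most one color has
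$E_c$ within $d^{-7n}$ of $\Sigma_{i,n}$. For every other color, the norm of
$\phi$ on the whole branch is at most
\begin{equation}\label{eq:branch}
(2+\sqrt d)\,d^{7n}/n!\le C\mathrm e^{-2n}.
\end{equation}

Start at the root. As long as the word is not a leaf and
Eq.~\eqref{eq:continue} holds, append the exceptional color, or any color if
there is none. Let $x_*$ be the final word and $p$ the site where it ends. If
$p<s'$, then $E-V(x_*)<\nu_{p+1}F_+$.

The prefix of $x_*$ ending at a site $i<p$ has $n\ge\frac23(p-1-i)$. Let
$x_\ell$ be the prefix ending at $\max(s,p-\ell)$. A word that does not begin
with $x_\ell$ is a shorter prefix or lies in a side branch of one. Summing
Eqs.~\eqref{eq:decay} and \eqref{eq:branch} over these prefixes bounds the
norm on all such words by $C\mathrm e^{-\ell}$.

A word that begins with $x_\ell$ and ends beyond $I_\ell$ can exist only if
$p<s'$. It satisfies
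\begin{equation}
V\ge V(x_*)+\Big[-\frac\ell3+\frac23(2\ell+2\nu_{p+1})\Big]F_+
\ge E+\ell F_+ .
\end{equation}
These words carry norm at most $1/\ell!$. All remaining words give the same
basis state outside $I_\ell$.
\end{proof}

The approximating vector has Schmidt rank at most one unless $I_\ell$ contains
both $L$ and $L+1$. In that case $|p+1-L|\le2\ell+2\nu_{p+1}$, so
Eq.~\eqref{eq:xi} gives $\nu_{p+1}\le2\xi_L+\ell$ and
$|I_\ell|\le5\ell+4\xi_L$. In either case the rank is at most
$R_\ell=(d+1)^{5\ell+4\xi_L}$.

The Schmidt weight of $\phi$ beyond rank $R_\ell$ is thus at most
$C\mathrm e^{-2\ell}$. Let $q_\ell$ be the weight at ranks in
$(R_{\ell-1},R_\ell]$, with $R_{-1}=0$. Then $q_\ell\le C\mathrm e^{-2\ell}$,
and
\begin{equation}
S_L\le\sum_{\ell\ge0}q_\ell(\ln R_\ell-\ln q_\ell)\le C(1+\xi_L).
\end{equation}
This bound holds for all sector eigenstates simultaneously. Averaging over the
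disorder proves part (ii). By subadditivity, the same averaged maximum for any
set of sites is at most $C$ times its number of boundary bonds.

\subsection{Level spacing statistics}

For ordered levels with spacings $s_n$, the adjacent gap ratio is
$r_n=\min(s_n,s_{n+1})/\max(s_n,s_{n+1})$. For a Poisson process it has the
density $2/(1+r)^2$ \cite{Oganesyan}. Fix a continuous function
$q:[0,1]\to[0,1]$, and let $\bar q$ be its mean under this density.

We use the following theorem of Borgs, Chayes, Mertens, and Nair
\cite[Theorem~2.2]{Borgs}. Let $h_1,\ldots,h_M$ be independent and identically
distributed, with a bounded density and second moment $\tau^2$. Let
$\epsilon_n$ be the ordered values of $M^{-1/2}\sum_fh_f\sigma_f$, and let
$\gamma$ be the centered Gaussian density of variance $\tau^2$. Fix $\omega>0$
and $l$. As $M\to\infty$, the first $l$ nonnegative numbers among
$2^M\gamma(\omega)(\epsilon_n-\omega)$ converge in distribution to the first
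$l$ points of a unit-rate Poisson process.

For these levels,
\begin{equation}
2^{-M}\sum_{\epsilon_n>0}q(r_n)\ge\int_0^\infty\!d\omega
\sum_{\omega\le\epsilon_n\le\omega+2^{-M}}q(r_n).
\end{equation}
Truncate the inner sum to its first $l$ terms, let $M\to\infty$, and then let
$l\to\infty$. The lower limit of its expectation is at least
$\gamma(\omega)\bar q$. Fatou's lemma and the symmetry $\epsilon\to-\epsilon$
then give
\begin{equation}\label{eq:liminf}
\liminf_{M\to\infty}\mathbb E\Big[2^{-M}\sum_nq(r_n)\Big]\ge\bar q .
\end{equation}

For small $t$, the levels arising from a multiplet are consecutive in the
spectrum of $H$. Outside $\mathcal R$, their gap ratios tend to those of
Eq.~\eqref{eq:Kmult}, and we take $t$ small enough that the two differ by at
most $\eta$. The space $\mathcal R$ contains a vanishing fraction of all
levels.

It remains to check that typical multiplets are large. The fraction of levels
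with $M$ free edges equals the fraction of basis configurations with $M$ free
edges, and it does not depend on the disorder. For an edge $f=\{i,j\}$ away
from the ends, consider the sites $[i-2,i+1]\cup[j-2,j+1]$. Suppose that the
first site of each connected piece is $O_1$, that all its other sites are $B$,
and that $\sigma_f=\sigma_f'$. Then $f$ is free. In a uniformly random
configuration this event has probability at least $(2d+2)^{-8}$. Since $G$ has
bounded degree, a number of edges proportional to $N$ can be chosen with
disjoint sets of such sites. The corresponding events are independent, so
$M\to\infty$ in probability.

By Eq.~\eqref{eq:liminf}, the average of $q(r_n)$ over the spectrum of $H$ and
the disorder has lower limit at least $\bar q$. Applying this also to $1-q$
shows that the average converges to $\bar q$. This proves part (iii).

\section{Placing the special state in the middle of the spectrum}
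\label{sec:mid}

In \cite{Iversen}, the special state was moved away from the spectral edge by
squaring the Hamiltonian, which creates long-range four-body terms. Here the
local coupling $J$ serves this purpose. The states in $\mathcal R$ have no
pinned bonds, so $J$ shifts the other levels while leaving $\mathcal R$ and
the matrix \eqref{eq:K} unchanged.

The mean energy $\Tr H_0/\Tr\openone$ is affine in $J$. Its slope is the mean
number of pinned bonds, which is at least $N/C$. The remaining terms are at
most $CN$ in magnitude. At $y_\alpha=z_\alpha=0$, the mean energy therefore
vanishes for some $J_0$ with $|J_0|\le C$.

Lemma~\ref{lem:deg} allows us to choose $(J,y_1,y_2,z_1,z_2)$ arbitrarily
close to $(J_0,0,0,0,0)$. As $t\to0$, we have $H\to H_0$, and the energy of
$\ket\Psi$ tends to zero. This proves part (iv) and the bound on the local
terms. The free choices of $\theta$, $J$, $y_\alpha$, $z_\alpha$, and $t$ can
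all be made rational, and hence measurable in the disorder. The proof of the
theorem is complete.

\section{Conclusion}\label{sec:conclusion}

We have shown that a local chain can violate MBL in exactly one eigenstate,
and that this state can obey a volume law at infinite temperature. Compared
with \cite{Iversen}, the entanglement is extensive rather than logarithmic,
the Hamiltonian has finite range and bounded terms, and the localization is
proved. Compared with \cite{Srivatsa2023,Tu}, the family of exceptional states
is reduced to a single one.

The result is an existence theorem, and the model is engineered. Its
localization uses kinetic constraints and confinement as well as disorder. The
special eigenstate equals Eq.~\eqref{eq:psi} to any prescribed accuracy rather
than identically. The weak couplings depend on $N$ and on the realization,
and, as in \cite{Tu}, we have not bounded how small they must be. It remains
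open whether a single exceptional state is possible with independent disorder
and no tuning.

\end{document}
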